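\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\id{\mathrm{id}}

\begin{document}

\title[Livsic's theorem and Toeplitz operators]{Livsic's theorem and the classification of analytic Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livsic's theorem reduces the unitary equivalence of simple symmetric operators to the equivalence of two operator-valued functions. Aleman, Martin and Ross asked what this criterion means for symmetric Toeplitz operators, and settled the case of deficiency indices $(1,1)$.

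We answer their question for all indices, finite or infinite. In fact we classify all analytic Toeplitz operators with Smirnov symbols, both up to unitary equivalence and up to similarity, and we determine their reducing subspaces. For symmetric Toeplitz operators with finite indices, the Livsic function is a complete similarity invariant and can be replaced by a plane curve. The similarity statement fails for infinite indices.
\end{abstract}

\maketitle

\section{Introduction}

For $n\in\mathbb N\cup\{\infty\}$, write $\mathcal S_n(\mathcal H)$ for the class of closed, densely defined, simple symmetric operators on a Hilbert space $\mathcal H$ whose deficiency indices are $(n,n)$. Aleman, Martin and Ross \cite{AMR} model such an operator on a space of analytic functions with reproducing kernel $K_\lambda(z)$. By factoring the kernel they obtain the \emph{Livsic function}
$$V(z)=\frac{z-i}{z+i}\,K_i(i)^{1/2}K_i(z)^{-1}K_{-i}(z)K_{-i}(-i)^{-1/2},\qquad \Im z>0.$$
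Two such functions are \emph{equivalent} if $V_1=RV_2Q$ for constant unitaries $R,Q$. With $\cong$ denoting unitary equivalence, their main result reads as follows.

\begin{Theorem}[Livsic \cite{Livsic}; Aleman--Martin--Ross {\cite[Section 4]{AMR}}]\label{Liv}
Operators $T_1\in\mathcal S_n(\mathcal H_1)$ and $T_2\in\mathcal S_n(\mathcal H_2)$ satisfy $T_1\cong T_2$ exactly when their Livsic functions are equivalent.
\end{Theorem}

This criterion is necessary and sufficient, but it leaves the task of deciding whether $R$ and $Q$ exist. Our aim is to sharpen it on the class for which that task is left open in \cite{AMR}. Let $H^2$ be the Hardy space of the unit disk $\D$ and $N^+$ the Smirnov class. For $g\in N^+$ put
$$T_gf=gf,\qquad \mathscr D(T_g)=\{f\in H^2: gf\in H^2\}.$$
This operator is symmetric exactly when $g$ has real boundary values almost everywhere, written $g\in N^+_\R$. In \cite[Section 5.5]{AMR}, Theorem \ref{Liv} is used to show that $T_g,T_h\in\mathcal S_1(H^2)$ are unitarily equivalent if and only if $g$ and $h$ differ by a disk automorphism. The case $n>1$ is posed there as a question, and an analogue of a theorem of Cowen \cite{Cowen82} is conjectured. Cowen's theorem says that, for bounded rational symbols, similarity and unitary equivalence both amount to
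$$g=F\circ u,\qquad h=F\circ v$$
with finite Blaschke products $u,v$ of the same degree.

For arbitrary nonconstant $g,h\in N^+$ we will (i) prove that $T_g\cong T_h$ if and only if $g=F\circ u$ and $h=F\circ v$ with $F\in N^+$ and inner functions $u,v$ of the same, possibly infinite, degree (Theorem \ref{main}); (ii) decide when $T_g$ and $T_h$ are similar (Theorem \ref{main}); and (iii) compute the von Neumann algebra of operators that commute with $T_g$ together with their adjoints (Theorem \ref{algebra}). We then (iv) answer the question of \cite{AMR} for every $n$ (Corollary \ref{alln}), and (v) prove the full analogue of Cowen's theorem for $n<\infty$, with a scalar test in place of the matrix function $V$ (Corollary \ref{finiten}). Remark \ref{sharp} shows that the similarity statement in (v) extends neither to $n=\infty$ nor to general symmetric operators.

To our knowledge (i)--(iii) are new even for $g,h\in H^\infty$. The earlier results \cite{Cowen82,Steph85} depend on control of the commutant of $T_g$. Thomson \cite{Thomson} and Cowen \cite{Cowen78} supply this under finiteness assumptions, for instance that the inner factor of some $g-g(c)$ is a finite Blaschke product. In general the commutant can even contain nonzero compact operators \cite{Cowen80}. Reducing subspaces were studied by Nordgren \cite{Nordgren}, and for automorphic symbols by Abrahamse and Ball \cite{Abr,AB}. Guo and Huang \cite{GH} found group von Neumann algebras in the corresponding Bergman space problem for covering maps. Since \cite{AMR}, the abstract model has been extended to row contractions \cite{MS}, and the ranges and finite valences of functions in $N^+_\R$ have been described \cite{FR}.

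We study an intertwining operator through its action on the fibers of the symbols, an idea from \cite{DW,Thomson,Cowen78}. What replaces finiteness is an inequality, Lemma \ref{ineq}, which makes every intertwining operator triangular on almost every fiber.

\section{A model symbol}

\subsection{Composition with inner functions}
All symbols are assumed nonconstant. In the plane, ``almost every'' refers to area. We write $k_z(\zeta)=(1-\bar z\zeta)^{-1}$, $\varphi_z(\zeta)=(\zeta-z)/(1-\bar z\zeta)$, and $\deg u=\dim(uH^2)^\perp$ for inner $u$.

By Sarason \cite{Sarason}, each $g\in N^+$ equals $b/a$, where $a,b\in H^\infty$, $a$ is outer, and $|a|^2+|b|^2=1$ on the circle. The pair is unique up to a common unimodular factor, and $T_g$ is closed and densely defined with graph
\begin{equation}\label{graph}
\{(af,bf):f\in H^2\}.
\end{equation}
Let $\theta_{g,\lambda}$ be the inner factor of $g-\lambda$, which is also that of $b-\lambda a$. Then
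\begin{equation}\label{range}
\overline{\operatorname{Rng}}\,(T_g-\lambda I)=\theta_{g,\lambda}H^2 .
\end{equation}
Call $\lambda$ \emph{regular} for $g$ if $\theta_{g,\lambda}$ is a Blaschke product with simple zeros, possibly constant. Rudin's extension of Frostman's theorem \cite{Rudin} says that $\theta_{g,\lambda}$ is a Blaschke product for all $\lambda$ outside a set of capacity zero. Since $g$ has only countably many critical values, almost every $\lambda$ is regular.

The first lemma is standard; compare \cite{Cowen82} and \cite[Section 5.5]{AMR}.

\begin{Lemma}\label{sum}
If $G\in N^+$ and $u$ is a nonconstant inner function, then $G\circ u\in N^+$ and $T_{G\circ u}\cong\bigoplus_{\deg u}T_G$. Moreover $\theta_{G\circ u,\lambda}=\theta_{G,\lambda}\circ u$ up to a unimodular constant, and degrees of inner functions multiply under composition.
\end{Lemma}

\begin{proof}
If $\{\eta_j\}$ is an orthonormal basis of $(uH^2)^\perp$, then $\{\eta_ju^k:k\geqslant0\}$ is one of $H^2$. So $(f_j)\mapsto\sum_j\eta_j\,(f_j\circ u)$ is unitary, and it carries $\bigoplus T_\phi$ to $T_{\phi\circ u}$ for all $\phi\in H^\infty$. Hence composition with $u$ preserves inner functions (isometries), outer functions (dense range), and the identity $T_a^*T_a+T_b^*T_b=I$. All assertions now follow from \eqref{graph}.
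\end{proof}

\begin{Lemma}\label{descend}
Let $u$ be a nonconstant inner function. If $g\in N^+$ is constant on $u^{-1}(\zeta)$ for almost every $\zeta\in\D$, then $g=G\circ u$ with $G\in N^+$.
\end{Lemma}

\begin{proof}
We may assume $u(0)=0$. Let $E$ be the adjoint of the isometry $f\mapsto f\circ u$. It is onto, and the formula $(Ef)(\zeta)=\langle f,k_\zeta\circ u\rangle$ gives $E(uf)(\zeta)=\zeta(Ef)(\zeta)$. If $\zeta\in\D$ is regular for $u$ and $f\in H^2$ vanishes on $u^{-1}(\zeta)$, then $f\in(u-\zeta)H^2$, so $(Ef)(\zeta)=0$. Let $G(\zeta)$ be the value of $g$ on $u^{-1}(\zeta)$. For almost every $\zeta$ we obtain
$$E(gf)(\zeta)=G(\zeta)(Ef)(\zeta),\qquad f\in\mathscr D(T_g).$$
Thus $G$ agrees almost everywhere with a quotient of $H^2$ functions. Write this quotient as $I_1O/I_2$, with $O$ outer and $I_1,I_2$ coprime inner functions. Then $I_2$ divides every member of the dense set $E\mathscr D(T_g)$, so it is constant. Hence $G\in N^+$, and $g=G\circ u$ by continuity.
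\end{proof}

\subsection{The primitive factor}
Call $F\in N^+$ \emph{primitive} if $F=G\circ u$, with $G\in N^+$ and $u$ inner, forces $u\in\operatorname{Aut}\D$. Put
$$\Gamma_F=\{\gamma\in\operatorname{Aut}\D:F\circ\gamma=F\}.$$

Given $g$, fix $\mu$ such that $\theta_{g,\mu}$ is nonconstant; any $\mu\in g(\D)$ will do. For every symbol $h$ abbreviate $\theta_h=\theta_{h,\mu}$. Say that $(h_1,z_1)$ and $(h_2,z_2)$ are \emph{linked} if $h_1(z_1)=h_2(z_2)$, $h_j'(z_j)\ne0$, and the germs $\theta_{h_1}\circ h_1^{-1}$ and $\theta_{h_2}\circ h_2^{-1}$ differ by a unimodular constant factor. Here $h_j^{-1}$ is the local inverse at $z_j$. Linking is an equivalence relation. By Lemma \ref{sum}, if $v$ is inner and $(G\circ v)'(z)\neq0$, then
\begin{equation}\label{link}
(G\circ v,z)\ \text{is linked to}\ (G,v(z)).
\end{equation}

Factoring a function by uniformizing an auxiliary Riemann surface is a known device; see in particular Stephenson \cite{Steph82,Steph85}. We need a version that detects the factor from a single germ.

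\begin{Proposition}\label{factor}
Every symbol $g$ has a factorization $g=F\circ u$ with $F$ primitive and $u$ inner. It is unique up to replacing $(F,u)$ by $(F\circ s,s^{-1}\circ u)$ with $s\in\operatorname{Aut}\D$. Furthermore:
\begin{enumerate}
\item If $(g,z)$ is linked to $(h,w)$, then $h=F\circ v$ with $v$ inner and $v(w)=u(z)$.
\item If $(F,z)$ is linked to $(F,w)$, then $z\in\Gamma_Fw$.
\item $\Gamma_F$ is a countable free group, possibly trivial, and its elements other than $\id$ are hyperbolic.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathcal W$ be Weierstrass's space of function elements $x=x_0+t^e$, $y=\sum_{k\geqslant0}c_kt^k$, convergent and in lowest terms, with branch elements included \cite[\S\S1--3]{Weyl}. It is a disconnected Riemann surface on which $x$ and $y$ are analytic. Analytic functions $\phi,\psi$ on $\D$, with $\phi$ nonconstant, induce an analytic map $[\phi,\psi]:\D\to\mathcal W$ that pulls $x,y$ back to $\phi,\psi$. Where $\phi'\neq0$, its value is the germ of $\psi\circ\phi^{-1}$.

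Let $\mathcal R$ be the component of $\{|y|<1\}$ containing the range of $[g,\theta_g]$. Since $y$ is bounded and nonconstant on $\mathcal R$, there is a universal covering $P:\D\to\mathcal R$. Put $F=x\circ P$ and $\Theta=y\circ P$.

Suppose that $\vartheta$ is inner and the range of $[h,\vartheta]$ meets $\mathcal R$. Then $|\vartheta|<1$, so the range lies in $\mathcal R$. Any lift $v:\D\to\D$ through $P$ satisfies $h=F\circ v$ and $\vartheta=\Theta\circ v$. Wherever $v$ has a radial limit inside $\D$, so does $\vartheta$. Hence $v$ is inner.

Applied to $[g,\theta_g]$, this gives $g=F\circ u$, and $F\in N^+$ by Lemma \ref{descend}. In the situation of (1) we have $[h,c\,\theta_h](w)=P(u(z))$ for some $|c|=1$, and we choose the lift with $v(w)=u(z)$. This proves (1).

Fix $z$ with $g'(z)\ne0$, and let $g=G\circ v$ with $G\in N^+$ and $v$ inner. By \eqref{link} and (1), $G=F\circ s$ with $s$ inner and $s(v(z))=u(z)$. Since $F\circ s\circ v=F\circ u$ and $F$ is injective near $u(z)$, we get $s\circ v=u$. If $F=G\circ v_0$ with $v_0$ inner, apply this to $v=v_0\circ u$. It gives $s\circ v_0=\id$, so $v_0$ is an automorphism by the Schwarz--Pick lemma. Thus $F$ is primitive. If instead $G$ is primitive, then $s$ is an automorphism, which proves uniqueness. In particular (1) holds for every primitive factorization. Applying it to $F=F\circ\id$ and using primitivity gives (2).

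The orbits of $\Gamma_F$ lie in fibers of $F$, so $\Gamma_F$ is discrete. The orbits of an elliptic element are the fibers of some $\varphi_z^k$, $k\geqslant2$. Those of a parabolic element are the fibers of a singular inner function with one atom. Lemma \ref{descend} and primitivity exclude both. So $\Gamma_F$ is the fundamental group of $\D/\Gamma_F$. This surface is noncompact because $F$ descends to it, and therefore the group is free.
\end{proof}

\section{Examples}

\subsection{Univalent and inner symbols}
A univalent $g$ is primitive and $\Gamma_g$ is trivial. This covers the operators in $\mathcal S_1(H^2)$ treated in \cite{AMR}. An inner function has primitive factor $F(z)=z$.

\subsection{A covering map}\label{cover}
Let $F$ be a universal covering of the doubly connected domain $\C\setminus J$, where $J=(-\infty,-2]\cup[-1,1]\cup[2,\infty)$. Since $\sqrt{2-F}$ has positive real part, $F\in N^+$. A covering map has no radial limit inside its range, so $F\in N^+_\R$. It takes the values $\pm i$ infinitely often, so $T_F\in\mathcal S_\infty(H^2)$. Also $\Gamma_F\cong\mathbb Z$.

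To see that $F$ is primitive, let $F=G\circ u$. The set $G^{-1}(J)$ lies in $\D\setminus u(\D)$, which has capacity zero. If it were nonempty it would contain an arc. So $G$ omits $J$ and lifts as $G=F\circ s$. Then $s\circ u$ is a deck transformation, and $u$ is an automorphism.

\section{The main results}

We call $T_g$ and $T_h$ \emph{similar} if $XT_g=T_hX$, domains included, for some bounded invertible $X$.

\begin{Theorem}\label{main}
Let $g,h\in N^+$ be nonconstant, and let $g=F\circ u$ with $F$ primitive and $u$ inner.
\begin{enumerate}
\item $T_g\cong T_h$ if and only if $h=F\circ v$ with $v$ inner and $\deg v=\deg u$.
\item $T_g$ and $T_h$ are similar if and only if $h=F\circ v$ with $v$ inner, and either $\deg v=\deg u$ or $\Gamma_F\neq\{\id\}$.
\item $T_g$ and $T_h$ have unitarily equivalent nonzero orthogonal summands if and only if $h=F\circ v$ with $v$ inner.
\end{enumerate}
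\end{Theorem}

Let $\mathcal I(g,h)$ be the space of bounded $X$ with $XT_g\subset T_hX$. It is closed in the weak operator topology, because the graph of $T_h$ is weakly closed. So
$$\mathcal A(g)=\{A: A,A^*\in\mathcal I(g,g)\}$$
is a von Neumann algebra. Its projections correspond to the reducing subspaces of $T_g$. For $\gamma\in\Gamma_F$, the unitary $U_\gamma f=\sqrt{\gamma'}\,(f\circ\gamma)$ belongs to $\mathcal A(F)$.

\begin{Theorem}\label{algebra}
If $F$ is primitive, then $\mathcal A(F)$ is generated by the $U_\gamma$ and is isomorphic to the group von Neumann algebra $L(\Gamma_F)$. Consequently, for $u$ inner,
$$\mathcal A(F\circ u)\cong L(\Gamma_F)\,\overline\otimes\,\mathcal B\big((uH^2)^\perp\big).$$
In particular, $T_g$ is irreducible if and only if $g$ is primitive and $\Gamma_g$ is trivial.
\end{Theorem}

We prove both theorems at the end of the section, after a series of lemmas.

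\subsection{Coefficients of an intertwining operator}
Keep $\mu$, $\theta_g$, $\theta_h$ as above, and write $g=b/a$. By \eqref{range}, every $X\in\mathcal I(g,h)$ satisfies
\begin{equation}\label{inv}
X\theta_{g,\lambda}H^2\subset\theta_{h,\lambda}H^2,\qquad\lambda\in\C.
\end{equation}
The set
$$\mathcal C=\{(z,w)\in\D^2: g(z)=h(w)\ne\mu,\ g'(z)h'(w)\ne0\}$$
is a Riemann surface with at most countably many components. For $g'(z)\neq0$ put
$$e_z(\zeta)=\frac{b(\zeta)-g(z)a(\zeta)}{a(z)g'(z)(\zeta-z)}.$$
This function equals $1$ at $z$ and $0$ at the other points of $g^{-1}(g(z))$. The map $z\mapsto e_z\in H^2$ is analytic. So we have two analytic functions on $\mathcal C$,
$$c_X(z,w)=(Xe_z)(w),\qquad \chi(z,w)=\frac{\theta_g(z)}{\theta_h(w)}.$$
Note that $c_X(z,w)$ is weak operator continuous in $X$. Note also that $(g,z)$ and $(h,w)$ are linked exactly when $\chi$ is a unimodular constant near $(z,w)$.

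Call $\lambda$ \emph{admissible} if $\lambda\neq\mu$ and $\lambda$ is regular for both $g$ and $h$. We then write $Z=g^{-1}(\lambda)$ and $Z'=h^{-1}(\lambda)$, so that $Z\times Z'\subset\mathcal C$. Let $H^2_S$ denote the functions in $H^2$ that vanish on $S$.

\begin{Lemma}\label{synth}
Let $X\in\mathcal I(g,h)$, let $\lambda$ be admissible, and let $S\subset Z$, $S'\subset Z'$. If $c_X=0$ on $(Z\setminus S)\times S'$, then $XH^2_S\subset H^2_{S'}$. In particular, $c_X\equiv0$ implies $X=0$.
\end{Lemma}

\begin{proof}
For finite $E\subset Z\setminus S$, the space $H^2_{Z\setminus E}$ is spanned by $H^2_Z=\theta_{g,\lambda}H^2$ and the $e_z$, $z\in E$. By \eqref{inv} and the hypothesis, $X$ maps it into $H^2_{S'}$. The union of these spaces is dense in $H^2_S$, since the tails of a Blaschke product tend to $1$ in measure on the circle. For the last statement take $S=\emptyset$ and $S'=Z'$, and let $\lambda$ vary.
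\end{proof}

\begin{Lemma}\label{conj}
Let $X\in\mathcal I(g,h)$, and let $\alpha,\beta$ be inner functions with $X\alpha H^2\subset\beta H^2$. Then $X'=T_\beta^*XT_\alpha$ belongs to $\mathcal I(g,h)$, and
$$\beta(w)\,c_{X'}(z,w)=\alpha(z)\,c_X(z,w).$$
\end{Lemma}

\begin{proof}
We have $\beta X'f=X(\alpha f)$ for all $f\in H^2$. For $f\in\mathscr D(T_g)$ this gives $\beta X'(gf)=hX(\alpha f)=\beta hX'f$, so $X'\in\mathcal I(g,h)$. The function $(\alpha-\alpha(z))e_z$ lies in $(b-g(z)a)H^2$. By \eqref{inv} its image under $X$ vanishes at $w$, which is the stated formula.
\end{proof}

\begin{Lemma}\label{ineq}
If $X\in\mathcal I(g,h)$ and $c_X(z,w)\ne0$, then
$$|\theta_g(z)|\leqslant|\theta_h(w)|.$$
If equality holds, then $(g,z)$ and $(h,w)$ are linked.
\end{Lemma}

\begin{proof}
By \eqref{inv}, Lemma \ref{conj} applies with $\alpha=\theta_g$, $\beta=\theta_h$ to \emph{every} member of $\mathcal I(g,h)$. It can therefore be iterated:
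\begin{equation}\label{iter}
X_k:=T_{\theta_h}^{*k}XT_{\theta_g}^k\in\mathcal I(g,h),\qquad c_{X_k}=\chi^kc_X .
\end{equation}
Since $\|X_k\|\leqslant\|X\|$, the sequence $\chi^kc_X$ is bounded at each point. So $|\chi|\leqslant1$ on the open set where $c_X\neq0$. If $|\chi|=1$ at a point of this set, the maximum principle makes $\chi$ constant nearby.
\end{proof}

\begin{Lemma}\label{count}
Suppose $T_g$ and $T_h$ are similar, $\lambda$ is admissible, and $z_0\in Z$. Let $L\subset Z$ and $L'\subset Z'$ consist of the points at which $g$, respectively $h$, is linked to $(g,z_0)$. Then $L$ and $L'$ have the same cardinality.
\end{Lemma}

\begin{proof}
Let $X$ implement the similarity. Put $t=|\theta_g(z_0)|$ and
$$S=\{z\in Z:|\theta_g(z)|<t\},\qquad S'=\{w\in Z':|\theta_h(w)|<t\}.$$
We have $|\theta_g|=t$ on $L$ and $|\theta_h|=t$ on $L'$. By Lemma \ref{ineq}, $c_X=0$ on $(Z\setminus S)\times S'$.

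Next let $z\in Z\setminus(S\cup L)$ and $w\in S'\cup L'$, so that $|\theta_g(z)|\geqslant t\geqslant|\theta_h(w)|$. If $c_X(z,w)\ne0$, then Lemma \ref{ineq} shows that $w\in L'$ and that $(g,z)$ is linked to $(h,w)$. This puts $z$ in $L$, a contradiction.

The same arguments apply to $X^{-1}\in\mathcal I(h,g)$. Lemma \ref{synth} now gives $XH^2_S=H^2_{S'}$ and $XH^2_{S\cup L}=H^2_{S'\cup L'}$. The two quotient spaces are therefore isomorphic, and their dimensions are $\#L$ and $\#L'$.
\end{proof}

\begin{Lemma}\label{support}
If $X\in\mathcal I(g,h)$, $X^*\in\mathcal I(h,g)$ and $c_X(z,w)\ne0$, then $(g,z)$ and $(h,w)$ are linked.
\end{Lemma}

\begin{proof}
On a component of $\mathcal C$ where $c_X\not\equiv0$ we have $|\chi|\leqslant1$. So on it either $|\chi|<1$ throughout or $\chi$ is a unimodular constant. Only countably many such constants occur. By compactness of a countable product of circles, there are $k_j\to\infty$ along which the powers of each constant tend to $1$. Passing to a subsequence, we may assume that the operators $X_{k_j}$ of \eqref{iter} converge weakly to some $X_\infty$. Then $c_{X_\infty}=c_X$ on the components where $\chi$ is a unimodular constant, and $c_{X_\infty}=0$ on all others. It remains to prove that $Y=X-X_\infty$ is zero.

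Applying \eqref{iter} to both $X$ and $X^*$ shows that $Y\in\mathcal I(g,h)$ and $Y^*\in\mathcal I(h,g)$. Also $c_Y=0$ wherever $|\chi|\geqslant1$. Fix an admissible $\lambda$. For $t$ in the countable set $\{|\theta_g(z)|:z\in Z\}$ put
$$M_t=H^2_{Z\cap\{|\theta_g|<t\}},\qquad N_t=H^2_{Z\cap\{|\theta_g|\leqslant t\}},\qquad N'_t=H^2_{Z'\cap\{|\theta_h|\leqslant t\}}.$$
Lemma \ref{synth} gives $YM_t\subset N_t'$. Lemmas \ref{synth} and \ref{ineq} give $Y^*N'_t\subset N_t$. So for $f\in M_t\ominus N_t$ we have $\|Yf\|^2=\langle f,Y^*Yf\rangle=0$.

We claim that the mutually orthogonal spaces $H^2_Z$ and $M_t\ominus N_t$ span $H^2$. Fix $\zeta\in\D$, and let $x_t$ be the product of $|\varphi_z(\zeta)|^2$ over the $z\in Z$ with $|\theta_g(z)|=t$. The projections of $k_\zeta/\|k_\zeta\|$ onto these spaces have squared norms $\prod_tx_t$ and $(1-x_t)\prod_{s<t}x_s$, respectively. Moreover
$$\prod_tx_t+\sum_t(1-x_t)\prod_{s<t}x_s=1 .$$
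Indeed, this identity telescopes for a finite index set. It passes to the countable set by dominated convergence, since $\sum(1-x_t)<\infty$ by the Blaschke condition. So every $k_\zeta$ lies in the span, proving the claim.

It follows that $Y$ vanishes on $(H^2_Z)^\perp$. Letting $\lambda$ vary, we get $Yk_z=0$ for almost every $z$, so $Y=0$.
\end{proof}

\subsection{Primitive symbols}
Now take $g=h=F$ primitive. For $A\in\mathcal A(F)$ and $\gamma\in\Gamma_F$ put
$$c^A_\gamma(w)=c_A(\gamma w,w),\qquad F'(w)\neq0,\ F(w)\ne\mu .$$
By Lemma \ref{support} and Proposition \ref{factor}(2), $c_A$ vanishes at all points not of the form $(\gamma w,w)$. So the functions $c^A_\gamma$ determine $A$. Put $\operatorname{supp}A=\{\gamma:c^A_\gamma\not\equiv0\}$. Call $x\in\D$ \emph{good} if $F(x)$ is admissible. Almost every point is good.

\begin{Lemma}\label{diag}
For $A\in\mathcal A(F)$, the function $c^A_{\id}$ is a constant $\tau(A)$. If $A=A^*$, then $\tau(A)$ is real and $|\tau(A)|\leqslant\|A\|$.
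\end{Lemma}

\begin{proof}
By linearity we may assume $A=A^*$. Let $\mathcal K$ be the set of self-adjoint $B\in\mathcal A(F)$ such that $\|B\|\leqslant\|A\|$, $c^B_\id=c^A_\id$, and each $c^B_\gamma$ is either $c_\gamma^A$ or the zero function. This set is compact in the weak operator topology, and each condition $c^B_\gamma\equiv0$ is closed. By Zorn's lemma some $B\in\mathcal K$ has minimal support. It suffices to show that $B$ is scalar.

Let $\Lambda$ be the group generated by $\operatorname{supp}B$. For good $x$, let $\beta_x$ be the Blaschke product with zero set $\Lambda x\subset F^{-1}(F(x))$. There is a character $\kappa$ of $\Lambda$ with $\beta_x\circ\gamma=\kappa(\gamma)\beta_x$. By Lemma \ref{synth},
\begin{equation}\label{orbit}
B\beta_xH^2\subset\beta_xH^2 .
\end{equation}
By Lemma \ref{conj}, the self-adjoint operator $T_{\beta_x}^*BT_{\beta_x}$ lies in $\mathcal A(F)$. It has the same support as $B$, with coefficients $\kappa(\gamma)c^B_\gamma$. So we may iterate. A weak cluster point of the Ces\`aro means of the iterates lies in $\mathcal K$ and has support $\operatorname{supp}B\cap\ker\kappa$. Minimality forces $\kappa\equiv1$. Thus $\beta_x$ is $\Lambda$-invariant for every good $x$.

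Fix a good $x$ and put $\beta=\beta_x$. For good $y\notin\Lambda x$, the inner function $\varphi_{\beta(y)}\circ\beta$ vanishes on $\Lambda y$, so it is divisible by $\beta_y$. At $x$ the two functions have the same nonzero modulus, because
$$|\beta_x(y)|=\prod_{\gamma\in\Lambda}|\varphi_{\gamma x}(y)|=\prod_{\gamma\in\Lambda}|\varphi_{\gamma^{-1}y}(x)|=|\beta_y(x)|.$$
Their quotient is therefore constant, and $\beta^{-1}(\beta(y))=\Lambda y$. The excluded points $y$ form a null set, whose image under $\beta$ is null. Hence $F$ is constant on almost every fiber of $\beta$. By Lemma \ref{descend} and primitivity, $\beta$ is an automorphism. Since $\Gamma_F$ acts freely, $\Lambda$ is trivial.

Now \eqref{orbit} says that $k_x$ is an eigenvector of $B=B^*$ for every good $x$. These vectors span $H^2$ and no two of them are orthogonal. So $B$ is scalar.
\end{proof}

The last lemma rests on the similarity of bundle shifts over an annulus, which goes back to Abrahamse and Douglas \cite{AD}; see also \cite{Abr,Cowen82}. We include a direct proof.

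\begin{Lemma}\label{annulus}
If $F$ is primitive and $\Gamma_F\ne\{\id\}$, then $T_F$ is similar to $\bigoplus_dT_F$ for all $d\in\mathbb N\cup\{\infty\}$.
\end{Lemma}

\begin{proof}
Take a hyperbolic $\gamma\in\Gamma_F$. There is a conformal map $\sigma$ of $\D$ onto a strip $\{|\Im s|<c\}$ with $\sigma\circ\gamma=\sigma+2\pi$. Put $\rho=e^{i\sigma}$. The map $f\mapsto (f\circ\sigma^{-1})\sqrt{(\sigma^{-1})'}$ and the Paley--Wiener theorem for the strip identify $H^2$ with $L^2(\R,\cosh(2c\xi)\,d\xi)$, and $T_\rho$ becomes translation by $1$.

Write $\xi=k+t$ with $k\in\mathbb Z$ and $0\leqslant t<1$. The weight is uniformly comparable to $\cosh 2ck$. So $T_\rho$ is similar to the shift on $\ell^2(\mathbb Z,\cosh 2ck)$ tensored with the identity on $L^2[0,1)$. Hence there is an invertible $X$ with $XT_\rho=(\bigoplus_dT_\rho)X$.

A $\gamma$-invariant $\phi\in H^\infty$ is a bounded analytic function of $\rho$ on an annulus. By Fej\'er summation it is a bounded pointwise limit of Laurent polynomials in $\rho$. So $XT_\phi=(\bigoplus_dT_\phi)X$.

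Finally let $F=b/a$. By uniqueness of the pair, composition with $\gamma$ multiplies $a$ and $b$ by the same constant $e^{2\pi ir}$, $r\in\R$. The function $\epsilon=e^{-ir\sigma}$ is invertible in $H^\infty$, and $\epsilon a,\epsilon b$ are $\gamma$-invariant. The graph of $T_F$ is $\{(\epsilon af,\epsilon bf):f\in H^2\}$, so $XT_F=(\bigoplus_dT_F)X$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{algebra}]
The functional $\tau$ is weak operator continuous and $\tau(I)=1$. By Lemma \ref{diag} it is a state. Let $w$ be good. On the fiber of $F$ through $w$, the functions $U_\gamma e_{\gamma w}$ and $\sqrt{\gamma'(w)}\,e_w$ agree. Computing $\tau(AU_\gamma)$ at $\gamma w$ with the help of \eqref{inv}, and $\tau(U_\gamma A)$ at $w$, we find
\begin{equation}\label{fourier}
\tau(AU_\gamma)=\sqrt{\gamma'(w)}\;c_A(w,\gamma w)=\tau(U_\gamma A).
\end{equation}
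So $\tau(U_\gamma)=0$ for $\gamma\ne\id$. Also, by Lemma \ref{synth}, if $\tau(U_\gamma A)=0$ for all $\gamma$ then $A=0$. Since $|\tau(U_\gamma A)|^2\leqslant\tau(A^*A)$, the state $\tau$ is faithful.

Let $\mathcal N$ be the weakly closed span of the $U_\gamma$. It is a von Neumann algebra, since $U_\gamma U_\delta=\pm U_{\delta\circ\gamma}$. By \eqref{fourier}, $\tau(AN)=\tau(NA)$ for $A\in\mathcal A(F)$ and $N\in\mathcal N$. If $0\leqslant A\leqslant I$, then
$$0\leqslant\tau(AN^*N)=\tau(NAN^*)\leqslant\tau(N^*N).$$
The Radon--Nikodym theorem for a finite trace gives $A_0\in\mathcal N$ with $\tau(AN)=\tau(A_0N)$ for all $N\in\mathcal N$. Taking $N=U_\gamma$ yields $A=A_0$. So $\mathcal A(F)=\mathcal N$, and $\tau$ is a faithful normal trace on it.

Since $\Gamma_F$ is free, the square roots can be chosen to make $\gamma\mapsto U_\gamma^{-1}$ a representation. The $U_\gamma$ form an orthonormal basis of $L^2(\mathcal N,\tau)$, so the GNS representation identifies $\mathcal N$ with $L(\Gamma_F)$. The remaining statements follow from Lemma \ref{sum}, because a bounded operator matrix commutes with $\bigoplus T_F$ exactly when its entries commute with $T_F$.
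\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all three parts, sufficiency follows from Lemmas \ref{sum} and \ref{annulus}. We prove necessity.

(3) A common summand gives a nonzero partial isometry $X\in\mathcal I(g,h)$ with $X^*\in\mathcal I(h,g)$. By Lemmas \ref{synth} and \ref{support}, some $(g,z)$ is linked to some $(h,w)$. Now apply Proposition \ref{factor}(1).

(2) Choose an admissible $\lambda\in g(\D)$ and $z_0\in Z$. In Lemma \ref{count} we have $z_0\in L$, so $L'\neq\emptyset$. Proposition \ref{factor}(1) gives $h=F\circ v$. Suppose $\Gamma_F$ is trivial, and put $\zeta=u(z_0)$. By \eqref{link} and Proposition \ref{factor}(2), $L=u^{-1}(\zeta)$ and $L'=v^{-1}(\zeta)$. The function $\varphi_\zeta\circ u$ divides $\theta_{g,\lambda}$, so it is a Blaschke product with simple zeros. Hence $\#L=\deg u$. In the same way $\#L'=\deg v$, so the degrees agree.

(1) By (3), $h=F\circ v$. By Lemma \ref{sum}, some unitary matrix $[A_{jk}]$ with entries in $\mathcal A(F)$ carries $\bigoplus_{\deg u}T_F$ to $\bigoplus_{\deg v}T_F$. Since $\tau$ is a normal trace,
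$$\deg u=\sum_k\sum_j\tau(A_{jk}^*A_{jk})=\sum_j\sum_k\tau(A_{jk}A_{jk}^*)=\deg v ,$$
where both sides may be infinite.
\end{proof}

\section{Comparing characteristic functions}

We return to symmetric operators, and write $V_g$ for the Livsic function of $T_g\in\mathcal S_n(H^2)$.

\begin{Corollary}\label{alln}
Let $T_g,T_h\in\mathcal S_n(H^2)$ with $n\in\mathbb N\cup\{\infty\}$. Then $V_g$ and $V_h$ are equivalent if and only if $g=F\circ u$ and $h=F\circ v$ for some $F\in N_\R^+$ and inner functions $u,v$ of the same degree.
\end{Corollary}

\begin{proof}
Combine Theorem \ref{Liv}, Theorem \ref{main}(1) and Lemma \ref{sum}. The primitive factor $F$ lies in $N^+_\R$ because $T_F$, being a summand of $T_g$, is symmetric.
\end{proof}

By Helson \cite{Helson}, each $g\in N^+_\R$ equals $i(q_g+p_g)/(q_g-p_g)$, where $p_g,q_g$ are inner and $q_g-p_g$ is outer. These are the inner factors of $g-i$ and $g+i$, and the pair is unique up to a common unimodular factor. Define the curve
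$$\Sigma_g=\{(p_g(z),q_g(z)):z\in\D\}\subset\D^2 .$$

\begin{Corollary}\label{finiten}
For $T_g,T_h\in\mathcal S_n(H^2)$ with $n<\infty$, the following are equivalent.
\begin{enumerate}
\item $V_g$ and $V_h$ are equivalent, that is, $T_g\cong T_h$.
\item $T_g$ and $T_h$ are similar.
\item $T_g$ and $T_h$ have unitarily equivalent nonzero orthogonal summands.
\item $g=F\circ u$ and $h=F\circ v$ for some $F\in N^+_\R$ and finite Blaschke products $u,v$ of the same degree.
\item $\Sigma_g=c\,\Sigma_h$ for some unimodular constant $c$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Condition (4) implies (1) by Lemma \ref{sum}, and (1) implies (2) and (3). Condition (4) also implies (5): the pair $(p_F\circ u,q_F\circ u)$ is a Helson pair for $g$, the same holds for $h$ with $v$, and $u,v$ map $\D$ onto $\D$.

Conversely, let $g=F\circ u$ be the primitive factorization. By Theorem \ref{main}, each of (2) and (3) gives $h=F\circ v$ with $v$ inner. We claim that (5) does too. Normalize the pair for $h$ so that $c=1$, and take $\mu=i$, $\theta_g=p_g$, $\theta_h=p_h$. For each $z$ there is a $w$ with $p_g(z)=p_h(w)$ and $q_g(z)=q_h(w)$, and hence $g(z)=h(w)$. For all but countably many $z$, the point $(z,w)$ lies in $\mathcal C$ and $\chi(z,w)=1$. Some component of $\mathcal C$ contains uncountably many of these points, so $\chi\equiv1$ on it. Proposition \ref{factor}(1) now gives the claim.

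In each case $\deg p_F\cdot\deg u=n=\deg p_F\cdot\deg v$. So $\deg u=\deg v<\infty$, which is (4).
\end{proof}

\begin{Remark}\label{sharp}
The implication (2)$\Rightarrow$(1) needs both hypotheses.
\begin{enumerate}
\item It fails for $n=\infty$. Let $F$ be the covering map of Section \ref{cover}, and let $h(z)=F(z^2)$. By Theorem \ref{main}, $T_F$ and $T_h$ are similar, but their Livsic functions are not equivalent. Theorem \ref{main}(2) describes every such failure.
\item It fails for general operators in $\mathcal S_1$. Let $\omega$ be a weight on $\R$ that is bounded above and away from zero. Let $M_\omega$ be multiplication by $x$ in $L^2(\omega\,dx)$, restricted to the functions with $\int f\omega\,dx=0$. The map $f\mapsto f\omega$ is a similarity between $M_\omega$ and $M_1$. By the formula in \cite[Section 5.4]{AMR}, the Livsic function of $M_\omega$ vanishes identically if and only if $\omega$ is constant.
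\end{enumerate}
\end{Remark}

\end{document}
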